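\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[A two-point proof of the Boundary Harnack principle]
{A two-point proof of the Boundary Harnack principle on optimal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Boundary Harnack Principle of Maiale, Tortone and
Velichkov for domains carrying a subharmonic state function comparable to the distance
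from the boundary. The H\"older continuity of $u/v$ is read off from a linear lower
bound on $u$ and $v$ and from an upper bound on the product of the two phases of $u-tv$.
Each bound is obtained by inspecting a maximum point. No monotonicity formula is used,
and the assumption on the level sets of the state function is not needed.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a new proof of the theorem of Maiale, Tortone and Velichkov
\cite{MTV} on the ratio of two positive harmonic functions in the domains produced by
free boundary and shape optimization problems. The classical approach to such domains,
which goes back to Aguilera, Caffarelli and Spruck \cite{ACS}, is to build Harnack chains
with the Alt--Caffarelli--Friedman monotonicity formula \cite{ACF} and then to invoke the
theory of NTA domains \cite{JK}. In \cite{MTV} the chains still come from the monotonicity
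formula, while \cite{JK} is replaced by the method of De Silva and Savin \cite{DS}: a
Carleson-type estimate and an iterated almost-positivity lemma give the Boundary Harnack
Inequality, which is in turn iterated to make the oscillation of the ratio decay.
\smallskip

Our argument goes straight to the H\"older estimate. If $u/v$ takes different values at
two points $p$ and $q$, then $w=u-tv$ has opposite signs at $p$ and $q$ for every $t$
between these values. When $p$ and $q$ are within distance $r$ of a boundary point, we
show that this forces $|w(p)w(q)|\le Cr^{2+2\alpha}$. On the other hand, $u$ and $v$ grow
at least linearly away from the boundary. So, if $p$ and $q$ are at distance comparable to
$r$ from the boundary, the two values of $u/v$ differ by at most $Cr^\alpha$, and the
theorem follows by summing a geometric series. The only tools are the mean value
inequality, a count of cubes and the second derivative test. The proof of the H\"older
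estimate uses none of the steps listed above, and not even the interior Harnack inequality.
\smallskip

The linear lower bound is proved in Section~\ref{s:state}, the bound on $w(p)w(q)$ in
Section~\ref{s:two}, and the main theorem in Section~\ref{s:holder}. In
Section~\ref{s:bhi} we recover the Boundary Harnack Inequality as a consequence.
\smallskip

In what follows, $B_r$ is the ball of radius $r$ centered at the origin of $\R^d$, the set
$\Omega\subset B_1$ is open, and $D(x):=\dist(x,B_1\setminus\Omega)$.

\begin{definition}[Boundary Harnack Principle]\label{d:bhp}
A function $u:B_1\to[0,+\infty)$ is \emph{admissible} if it is continuous in $B_1$,
harmonic in $\Omega$ and zero on $B_1\setminus\Omega$. The Boundary Harnack Principle holds
in $\Omega$ if there are $\alpha>0$ and $\rho\in(0,1/2)$ such that, whenever $u$ and $v$
are admissible and positive in $\Omega$, the ratio $u/v$ has a $C^{0,\alpha}$ extension to
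$\overline\Omega\cap B_\rho$.
\end{definition}

Our goal is the following result, which contains \cite[Theorem 1.2]{MTV}. We keep the
labels of that paper.

\begin{theorem}\label{t:main}
Let $\Omega\subset B_1$ be open, with $0\in\partial\Omega$. Assume that there are a function
$\phi:B_1\to\R$ and positive constants $L,\kappa,\mu,\eta$ such that:
\begin{enumerate}
\item[\rm(a)] $\phi>0$ in $\Omega$ and $\phi=0$ in $B_1\setminus\Omega$;
\item[\rm(b)] $\phi$ is $L$-Lipschitz in $B_1$;
\item[\rm(c)] $\phi\ge\kappa D$ in $B_{1/2}$;
\item[\rm(d)] $\Delta\phi\ge0$ in $B_1$, as a distribution;
\end{enumerate}
and, for all $z\in\partial\Omega\cap B_1$ and $0<r<1-|z|$,
\begin{enumerate}
\item[\rm(e)] $|B_r(z)\setminus\Omega|\ge\mu|B_r|$;
\item[\rm(g)] $\sup_{B_r(z)}\phi\ge\eta r$.
\end{enumerate}
Then the Boundary Harnack Principle holds in $\Omega$, with $\rho=1/100$ and with $\alpha$
depending only on $d,L,\mu,\eta$.
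\end{theorem}

A constant is called \emph{universal} if it depends only on $d,L,\kappa,\mu,\eta$. The
letters $c$ and $C$ denote positive universal constants, which may change from line to
line. The next statement contains \cite[Theorem 1.3]{MTV}; it is not needed for
Theorem~\ref{t:main}.

\begin{theorem}[Boundary Harnack Inequality]\label{t:bhi}
Let $\Omega$ and $\phi$ be as in Theorem~\ref{t:main} and let $\delta\in(0,\eta]$. There
are $R\in(0,1)$ and $M>0$, depending only on $\delta$ and on universal constants, with the
following property. If $u$ and $v$ are admissible and $u(P)=v(P)$ at some point
$P\in B_R\cap\{\phi>\delta R\}$, then
\[
M^{-1}v\le u\le Mv\quad\text{in }B_R .
\]
\end{theorem}

\begin{remark}[On the missing assumption (f)]
In \cite{MTV} one also assumes that $|\{0<\phi<rt\}\cap B_r(z)|\le\Lambda t|B_r|$. We never
use this, so it need not be checked in the applications of \cite[Section 5]{MTV}. Its role
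in \cite{MTV} is to make a negative power of $\phi$ integrable; that interior balls suffice
for such a purpose was already observed in \cite[Section 3.2]{DS}.
\end{remark}

\begin{remark}[Related work]
Hara has recently proved Boundary Harnack principles on uniform domains for abstract classes
of solutions \cite{H1} and for $p$-harmonic functions \cite{H2}. There the quantitative
connectedness of the domain is an assumption, while in the present setting it is what the
monotonicity formula was used to prove. The nodal domains of $Cu-v$ are exploited, in a
different way, by Lin and Lin \cite[Section 4]{LL} to bound $v/u$. The techniques that we
borrow are credited where they appear.
\end{remark}

\section{Linear growth and exterior balls}\label{s:state}

From now on $\Omega$ and $\phi$ are as in Theorem~\ref{t:main}; in particular
$\kappa,\eta\le L$. Let $x\in\Omega\cap B_{1/2}$. Since $0\notin\Omega$, we have
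$D(x)\le|x|$. Thus the ball $B_{D(x)}(x)$ lies in $\Omega$ and touches $\partial\Omega$ at a
point $z$ with $|z|\le2|x|$. We call $z$ a \emph{projection} of $x$.

\subsection{A Hopf-type lemma}
On the ball $B_{D(x)}(x)$ the function $\phi$ is far from being constant, a fact also used
in \cite[Lemma 2.1]{MTV}. Hence $\phi^2$ satisfies a strict mean value inequality and can be
used to build a barrier.

\begin{lemma}[Linear growth]\label{l:hopf}
There are universal $\delta_0,C_0>0$ such that, if $v$ is admissible and $v\ge m>0$ on
$\overline B_{1/2}\cap\{\phi\ge\delta_0\}$, then $v\ge m\phi/C_0$ in $B_{1/8}$.
\end{lemma}

\begin{proof}
Let $x\in\Omega\cap B_{1/4}$, $r:=D(x)$ and $B:=B_r(x)\subset\Omega\cap B_{1/2}$. Consider
the ball of radius $\kappa r/(4L)$ internally tangent to $B$ at a projection of $x$. On this
ball $\phi\le\kappa r/2$ by (b), while $\phi(x)\ge\kappa r$ by (c). Since
$\fint_B\phi\ge\phi(x)$ by (d), we get
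\[
\fint_B\phi^2-\phi(x)^2\ \ge\ \fint_B\big(\phi-\phi(x)\big)^2\ \ge\ \sigma r^2,
\qquad\sigma:=\frac{\kappa^2}{4}\Big(\frac{\kappa}{4L}\Big)^d .
\]
Fix $x_0\in B_{1/8}$ and set $\Psi:=\phi+\phi^2/\sigma-|\cdot-x_0|^2$. The mean of
$|\cdot-x_0|^2$ on $B$ is less than $|x-x_0|^2+r^2$, so
\begin{equation}\label{e:strict}
\fint_{B_{D(x)}(x)}\Psi>\Psi(x)\qquad\text{for every }x\in\Omega\cap B_{1/4}.
\end{equation}
Let $C_0:=L+L^2/\sigma$, so that $\Psi\le C_0$, and let $\delta_0>0$ solve
$\delta_0+\delta_0^2/\sigma=1/64$. Suppose that the maximum of $\Psi-C_0v/m$ on
$\overline B_{1/2}$ is positive, and is attained at $x$. Then $v(x)<m$, so
$\phi(x)<\delta_0$. Moreover $\Psi(x)>0$, so $\phi(x)>0$ and $|x-x_0|<1/8$. Thus
$x\in\Omega\cap B_{1/4}$. As $v$ is harmonic in $\Omega$, \eqref{e:strict} contradicts the
maximality. Therefore $\phi(x_0)\le\Psi(x_0)\le C_0v(x_0)/m$.
\end{proof}

\subsection{Exterior balls}
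The next lemma is the standard counting argument for porous sets.

\begin{lemma}[Exterior balls]\label{l:balls}
There is $\theta=\theta(d,L,\mu,\eta)>0$ such that $B_r(z)\setminus\Omega$ contains a ball
of radius $\theta r$, for all $z\in\partial\Omega\cap B_1$ and $0<r<1-|z|$.
\end{lemma}

\begin{proof}
Every closed cube $Q\subset B_1$ of side $\ell$ contains a ball of radius $\eta\ell/(16L)$
that misses $\partial\Omega$. This is clear if the center of $Q$ is at distance at least
$\ell/4$ from $\partial\Omega$. Otherwise (g) gives a point within $3\ell/8$ of the center
at which $\phi>\eta\ell/16$, and we use (b). So, for a fixed integer $N>16\sqrt d\,L/\eta$,
if $Q$ is cut into $N^d$ equal closed cubes, one of them misses $\partial\Omega$.

Now let $Q\subset B_r(z)$ be a cube with center $z$ and side $r/\sqrt d$, and repeat the
subdivision $j$ times. The resulting cubes that meet $\partial\Omega$ have total volume at
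most $(1-N^{-d})^j|Q|$, while $|Q\setminus\Omega|\ge2^{-d}\mu|B_1||Q|$ by (e). Hence, for
some $j=j(d,N,\mu)$, one of the cubes meets $Q\setminus\Omega$ and misses $\partial\Omega$.
Being connected, it is disjoint from $\Omega$.
\end{proof}

\section{A two-point estimate for sign-changing functions}\label{s:two}

The main result of this section is the following bound on the product of the positive and
negative parts $w_\pm$ of a function vanishing outside $\Omega$.

\begin{proposition}[Two-point estimate]\label{p:two}
There are $\alpha\in(0,1/2]$ and $C>0$, depending only on $d$ and $\theta$, with the
following property. Let $z\in\partial\Omega$ and $\overline B_r(z)\subset B_1$. Let
$w:\overline B_r(z)\to[-1,1]$ be continuous and zero outside $\Omega$. Assume that, in
$B_r(z)\cap\{w\ne0\}$, the function $w$ is $C^2$ and $w\Delta w\ge0$. Then
\[
w_+(x)\,w_-(y)\le C\,\frac{|x-y|^{2-2\alpha}\,|x-z|^{2\alpha}\,|y-z|^{2\alpha}}{r^{2+2\alpha}}
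\qquad\text{for all }x,y\in B_{r/2}(z).
\]
\end{proposition}

That a thick common zero set makes the product of two phases decay faster than quadratically
is an idea of \cite{ACS}, where it is derived from the monotonicity formula. We argue instead
by doubling the variables and moving the two points by mirror reflection. This device is
familiar from the Ishii--Lions method \cite{IL}, the reflection coupling \cite{LR} and the
two-point maximum principle of \cite{AC}; we are not aware of an earlier application to the
product of two phases. The exterior balls enter through a weight with a pole in each of them.

\begin{lemma}[A logarithmic weight]\label{l:weight}
Let $\rho_k:=2^{-k}$ and let $U\subset\R^d\setminus\{0\}$ be an open set such that
$B_{\rho_k}\setminus U$ contains a ball $B_{\theta\rho_k}(z_k)$ for every $k\ge0$. Then there
is $g\in C^\infty(U)$ such that, for all $x,y\in U\cap\overline B_1$,
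\begin{gather}
c\log\frac2{|x|}\le g(x)\le C\log\frac2{|x|},\qquad|\nabla g(x)|\le\frac C{|x|},\qquad
\Delta g(x)\ge\frac c{|x|^2},\label{e:g1}\\
\big(\nabla g(x)-\nabla g(y)\big)\cdot(x-y)\ge-\frac16\big(\Delta g(x)+\Delta g(y)\big)|x-y|^2,
\label{e:g2}
\end{gather}
where $c$ and $C$ depend only on $d$ and $\theta$.
\end{lemma}

\begin{proof}
For $x\in U$ we have $|x-z_k|\ge\theta\rho_k$, and so
$|x-z_k|\le|x|+\rho_k\le(1+2/\theta)|x-z_k|$. Thus
\[
g(x):=\frac1{d+1}\sum_{k\ge0}\frac{\rho_k^{d+1}}{|x-z_k|^{d+1}}
\]
is smooth in $U$ and, setting $A_k(x):=\rho_k^{d+1}|x-z_k|^{-d-3}$, we have
\[
\nabla g(x)=-\sum_kA_k(x)(x-z_k),\qquad\Delta g(x)=3\sum_kA_k(x).
\]
If $\rho_k\ge|x|$, the $k$-th terms of the series for $g$, $\nabla g$ and $\Delta g$ have
size comparable to $1$, $\rho_k^{-1}$ and $\rho_k^{-2}$ respectively. If $\rho_k<|x|$, they
have size comparable to $(\rho_k/|x|)^{d+1}$ times $1$, $|x|^{-1}$ and $|x|^{-2}$. Summing
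over $k$ gives \eqref{e:g1}. Next, with $p=x-z_k$ and $q=y-z_k$,
\[
\big(A_k(x)p-A_k(y)q\big)\cdot(p-q)
=\frac{A_k(x)+A_k(y)}2\,|p-q|^2+\frac{A_k(x)-A_k(y)}2\,\big(|p|^2-|q|^2\big).
\]
The last term is nonpositive, because $A_k$ decreases with the distance from $z_k$. Summing
over $k$ gives \eqref{e:g2}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:two}]
We translate and dilate so that $z=0$ and $r=1$. By Lemma~\ref{l:balls}, we can apply
Lemma~\ref{l:weight} to the image $U$ of $\Omega$. By \eqref{e:g1}, we can fix first
$\eps>0$ and then $\alpha\in(0,1/2]$ so small that
\begin{equation}\label{e:eps}
\frac\eps3\Delta g-2\eps^2|\nabla g|^2\ge\frac c{|x|^2}\qquad\text{and}\qquad
|x|^{-2\alpha}\le e^{\eps g}\le\frac2{|x|}\qquad\text{in }U\cap\overline B_1 .
\end{equation}
Set $\gamma:=1-\alpha$, $\chi(x):=4\log(1-|x|^2)$ and $f:=\eps g+\chi$. For $\tau>0$, let
$a:=w-\tau$, $b:=-w-\tau$ and
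\[
F(x,y):=\frac{a(x)\,b(y)}{|x-y|^{2\gamma}}\,e^{f(x)+f(y)}
\qquad\text{on }\{a\ge0\}\times\{b\ge0\},
\]
where $e^f=0$ on $\partial B_1$. It suffices to show that $F\le C$, with $C$ independent of
$\tau$. Indeed, $e^{f(x)}\ge c|x|^{-2\alpha}$ in $U\cap B_{1/2}$, so the claim then follows
as $\tau\to0$.

The sets $\{a\ge0\}$ and $\{b\ge0\}$ are disjoint compact subsets of $U$, which we may
assume to be nonempty. So $F$ attains its maximum at some pair $(x,y)$, and we may assume that
$F(x,y)>0$. Then $x,y\in B_1$, and $a$ and $b$ are positive and subharmonic near $x$ and $y$
respectively. Write $x-y=t\nu$ with $t>0$ and $|\nu|=1$. Since $\nabla\log F(x,y)=0$,
\begin{equation}\label{e:first}
\nabla\log a(x)=\frac{2\gamma}t\nu-\nabla f(x),\qquad
\nabla\log b(y)=-\frac{2\gamma}t\nu-\nabla f(y).
\end{equation}
Let $S\xi:=\xi-2(\xi\cdot\nu)\nu$. The function $\xi\mapsto\log F(x+\xi,y+S\xi)$ has a
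maximum at $\xi=0$, so its Laplacian there is nonpositive. The map $S$ is orthogonal, and
$|(x+\xi)-(y+S\xi)|=t+2\xi\cdot\nu$ for small $\xi$. Hence
\[
0\ge\Delta\log a(x)+\Delta\log b(y)+\Delta f(x)+\Delta f(y)+\frac{8\gamma}{t^2}.
\]
By subharmonicity, $\Delta\log a\ge-|\nabla\log a|^2$ at $x$, and similarly for $b$ at $y$.
Inserting \eqref{e:first}, we obtain
\begin{equation}\label{e:key}
\begin{split}
0\ge\frac{8\gamma(1-\gamma)}{t^2}&+\Delta f(x)+\Delta f(y)
+\frac{4\gamma}t\big(\nabla f(x)-\nabla f(y)\big)\cdot\nu\\
&-|\nabla f(x)|^2-|\nabla f(y)|^2 .
\end{split}
\end{equation}
We now substitute $f=\eps g+\chi$ and use
$|\nabla f|^2\le2\eps^2|\nabla g|^2+2|\nabla\chi|^2$. By \eqref{e:g2}, the terms that are
linear in $g$ add up to at least $\frac\eps3(\Delta g(x)+\Delta g(y))$. If
$s:=\min\{1-|x|^2,1-|y|^2\}$, then $|\nabla\chi|^2+|\Delta\chi|\le C/s^2$ at both $x$ and
$y$. Thus \eqref{e:key} and \eqref{e:eps} give
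\[
\frac1{t^2}+\frac1{|x|^2}+\frac1{|y|^2}\le\frac C{st}+\frac C{s^2}.
\]
By Young's inequality, $s\le C\min\{t,|x|,|y|\}$. Since $a,b\le1$ and $s\le1$, using
\eqref{e:eps} once more we conclude that
\[
F(x,y)\le\frac{4s^4}{t^{2\gamma}\,|x|\,|y|}\le C.\qedhere
\]
\end{proof}

\begin{remark}[Why the monotonicity formula is not needed]
Let $a,b\ge0$ be nontrivial continuous functions on $\R^d$, harmonic where positive and
homogeneous of degrees $\alpha_1,\alpha_2>0$, whose supports meet only at the origin. If
$2\gamma=\alpha_1+\alpha_2$, then $a(x)b(y)/|x-y|^{2\gamma}$ is $0$-homogeneous and attains a
positive maximum. There \eqref{e:key} holds with $f=0$, and gives $\alpha_1+\alpha_2\ge2$.
This is, for such cones, the Friedland--Hayman inequality \cite{FH}, on which the formula of
\cite{ACF} rests.
\end{remark}

\section{H\"older continuity of the ratio: proof of Theorem~\ref{t:main}}\label{s:holder}

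We prove the theorem in the following quantitative form.

\begin{proposition}\label{p:holder}
Let $u$ and $v$ be admissible, with $u,v\le1$ in $B_{1/2}$ and $u,v\ge m\phi$ in $B_{1/8}$
for some $m>0$. Then $h:=\log(u/v)$ satisfies
\[
|h(x)-h(y)|\le\frac Cm\,|x-y|^\alpha\qquad\text{for all }x,y\in\Omega\cap B_{1/100}.
\]
\end{proposition}

We first fix some notation. Let $c_0:=\min\{\kappa/2,\eta/4\}$. To every
$x\in\Omega\cap B_{1/4}$ and $s\in(0,1/2)$ we associate a point $x_s$ such that
\begin{equation}\label{e:points}
|x_s-x|<s,\qquad\phi(x_s)\ge c_0s,\qquad x_s=x\ \text{ if }\ s\le2D(x).
\end{equation}
For $s\le2D(x)$, the choice $x_s=x$ is allowed by (c). For $s>2D(x)$, we use (g) to choose
$x_s\in B_{s/2}(z)$, where $z$ is a projection of $x$.

\begin{proof}[\bf Proof of Proposition~\ref{p:holder}]
{\bf Step 1.} We claim that, for $p,q\in B_{3/100}$ and $s>0$,
\begin{equation}\label{e:link}
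|p-q|\le3s\quad\text{and}\quad\phi(p),\phi(q)\ge c_0s\qquad\Longrightarrow\qquad
|h(p)-h(q)|\le\frac Cm\,s^\alpha .
\end{equation}
We may assume that $\phi(p)\le\phi(q)$. Set
\[
\lambda:=\frac{h(p)-h(q)}2,\qquad t:=\sqrt{\frac{u(p)u(q)}{v(p)v(q)}},\qquad
w:=\frac{u-tv}{\max\{1,t\}} .
\]
Then $|w|\le1$ in $B_{1/2}$. Since $u(p)=te^\lambda v(p)$ and $u(q)=te^{-\lambda}v(q)$,
\[
-w(p)w(q)=\min\big\{u(p)u(q),\,v(p)v(q)\big\}\,(2\cosh\lambda-2)\ \ge\ m^2\phi(p)^2\lambda^2 .
\]
Let $z$ be a projection of $p$. As $|z|<6/100$, we have $p,q\in B_{1/8}(z)$ and
$\overline B_{1/4}(z)\subset B_{1/2}$. Moreover, $|p-z|\le\phi(p)/\kappa$ and
$|q-z|\le3s+|p-z|\le C\phi(p)$. So Proposition~\ref{p:two}, applied in $B_{1/4}(z)$, gives
\[
-w(p)w(q)\le Cs^{2-2\alpha}\phi(p)^{4\alpha}.
\]
Hence $m|\lambda|\le Cs^{1-\alpha}\phi(p)^{2\alpha-1}\le Cs^\alpha$, because $2\alpha\le1$ and
$\phi(p)\ge c_0s$. This proves \eqref{e:link}.
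\smallskip

\noindent{\bf Step 2.} Let $x\ne y$ be points of $\Omega\cap B_{1/100}$ and let $s:=|x-y|$.
By \eqref{e:points}, the points $x_s,x_{s/2},x_{s/4},\dots$ lie in $B_{3/100}$ and are
eventually equal to $x$. Applying \eqref{e:link} to consecutive points, we get
\[
|h(x)-h(x_s)|\le\frac Cm\sum_{k\ge1}(2^{-k}s)^\alpha\le\frac Cm\,s^\alpha .
\]
The same holds for $y$. Finally, \eqref{e:link} applies to the pair $x_s,y_s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
Let $u$ and $v$ be admissible and positive in $\Omega$. Dividing both by a constant, we may
assume that $u,v\le1$ in $B_{1/2}$. They are bounded below by a positive constant on the
compact set $\overline B_{1/2}\cap\{\phi\ge\delta_0\}\subset\Omega$. By Lemma~\ref{l:hopf} and
Proposition~\ref{p:holder}, $\log(u/v)$ is $\alpha$-H\"older continuous, and therefore bounded,
in $\Omega\cap B_{1/100}$. So $u/v$ is $\alpha$-H\"older continuous in the same set, and
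extends to a $C^{0,\alpha}$ function on its closure.
\end{proof}

\section{Uniform constants: proof of Theorem~\ref{t:bhi}}\label{s:bhi}

To obtain Theorem~\ref{t:bhi} from Proposition~\ref{p:holder}, we have to control $m$
independently of $u$ and $v$. This is the only place where Harnack chains appear. We find them
as in \cite{ACS} and \cite[Lemma 2.4]{MTV}, with Proposition~\ref{p:two} in place of the
monotonicity formula.

\begin{lemma}[Interior comparison]\label{l:chain}
For every $\delta\in(0,L]$ there are $r_\delta\in(0,1/4)$ and $H\ge2$, depending only on
$\delta$ and on universal constants, such that
\[
u(p)\le Hu(q)\qquad\text{for all }p,q\in B_r(z)\cap\{\phi\ge\delta r\},
\]
whenever $u$ is admissible, $z\in\partial\Omega\cap B_{1/2}$ and $0<r\le r_\delta$.
\end{lemma}

\begin{proof}
Let $N\ge2$ be a constant to be chosen and let $r_\delta:=1/(6N)$, so that
$B_{3Nr}(z)\subset B_1$. Suppose that $p$ and $q$ lie in different components $\Omega_1$ and
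$\Omega_2$ of $B_{2Nr}(z)\cap\{\phi>\delta r/4\}$. The functions
$\psi_i:=(\phi-\delta r/2)_+\mathbf 1_{\Omega_i}$ are bounded by $2LNr$. They are continuous
and subharmonic in $B_{2Nr}(z)$, since near each point they coincide either with
$(\phi-\delta r/2)_+$ or with $0$. Let $\psi_i^\eps$ be their mollifications at a scale
$\eps<\delta r/(4L)$. On $\overline B_{Nr}(z)$, the function $\psi_i^\eps$ is smooth,
subharmonic and, by (b), zero outside $\Omega_i$. We apply Proposition~\ref{p:two} to
$(\psi_1^\eps-\psi_2^\eps)/(2LNr)$ in this ball and let $\eps\to0$:
\[
\Big(\frac{\delta}{4LN}\Big)^2\le\frac{\psi_1(p)\,\psi_2(q)}{(2LNr)^2}\le CN^{-2-2\alpha}.
\]
We fix $N$ so large that this is false. Then $p$ and $q$ lie in the same component.

In this component, take a maximal set of points with mutual distances at least
$\delta r/(8L)$; there are at most $C(N/\delta)^d$ of them. The balls of radius
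$\delta r/(8L)$ centered at these points cover the component, and their doubles lie in $\Omega$
by (b). By connectedness, $p$ and $q$ are joined by a chain of distinct overlapping balls of
this family, and the classical Harnack inequality concludes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:bhi}]
Let $r_{\delta'}$ and $H$ be given by Lemma~\ref{l:chain} for
$\delta':=\min\{c_0/4,\delta_0/2,\delta/200\}$, and set $r:=r_{\delta'}/2$ and $R:=r/100$. The
set $E:=B_{2r}\cap\{\phi\ge2\delta'r\}$ contains $P$, so
\begin{equation}\label{e:E}
H^{-1}u(P)\le u\le Hu(P)\qquad\text{in }E\supset\overline B_{r/2}\cap\{\phi\ge\delta_0r\}.
\end{equation}
Let $x\in\Omega\cap B_r$ and let $z$ be a projection of $x$. If $2D(x)<s\le r$, the points
$x_s$ and $x_{s/2}$ from \eqref{e:points} lie in $B_{2s}(z)\cap\{\phi\ge2\delta's\}$, and so
$u(x_{s/2})\le Hu(x_s)$. The sequence $x_r,x_{r/2},\dots$ starts in $E$ and reaches $x$ in at
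most $\log_2(r/D(x))$ steps. Hence, with $\beta:=\log_2H$,
\begin{equation}\label{e:growth}
u(x)\le H\big(r/D(x)\big)^\beta u(P)\qquad\text{for every }x\in\Omega\cap B_r .
\end{equation}

We next remove the singular factor by the argument of \cite{CFMS}, written in terms of a
weighted maximum. Fix $\eps\in(0,1/2)$ with $(1-2\eps)^\beta>1-2^{-d}\mu$. Unless $u\equiv0$ in
$B_r$, the function $(r-|x|)^\beta u(x)$ attains its maximum over $\overline B_r$ at a point
$x\in\Omega\cap B_r$ with $u(x)>0$. Suppose that $D(x)\le\eps(r-|x|)$. Then
$u\le(1-2\eps)^{-\beta}u(x)$ in $B_{2D(x)}(x)$. By (e), applied at a projection of $x$ with
radius $D(x)$, the function $u$ vanishes on at least a fraction $2^{-d}\mu$ of this ball. Since
admissible functions are subharmonic in $B_1$, we get
\[
u(x)\le(1-2^{-d}\mu)(1-2\eps)^{-\beta}u(x)<u(x),
\]
which is absurd. So $D(x)>\eps(r-|x|)$ and, by \eqref{e:growth}, the maximum is at most
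$H(r/\eps)^\beta u(P)$. In all cases,
\begin{equation}\label{e:upper}
u\le Ku(P)\quad\text{in }B_{r/2},\qquad\text{where }K:=H(2/\eps)^\beta .
\end{equation}

The estimates \eqref{e:E} and \eqref{e:upper} also hold for $v$. If $u(P)=v(P)=0$, both
functions vanish in $B_R$ and there is nothing to prove. Otherwise, we normalize so that
$u(P)=v(P)=1/K$. The set $B_1\cap r^{-1}\Omega$ and the function $\phi(r\,\cdot)/r$ satisfy the
assumptions of Theorem~\ref{t:main} with the same constants; for (c), note that points of
$\Omega\cap B_{r/2}$ have their projections in $B_r$. By \eqref{e:E}, \eqref{e:upper} and
Lemma~\ref{l:hopf}, Proposition~\ref{p:holder} applies to $u(r\,\cdot)$ and $v(r\,\cdot)$ with
$m=1/(C_0HK)$. Thus the oscillation of $\log(u/v)$ in $\Omega\cap B_R$ is at most $CHK$. Since
$\log(u/v)$ vanishes at $P$, the theorem follows with $M=e^{CHK}$.
\end{proof}

\end{document}
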